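# A short proof of the lower bound for packing skinny boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kisfaludi-Bak, Marx and van der Zanden proved that, unless the Exponential Time Hypothesis (ETH) fails, Independent Set on $n$ axis-parallel $1\times\dots\times1\times L$ boxes in $\mathbb R^d$, $d\ge3$, with stabbing number $\alpha$ requires time $2^{\Omega(n^{1-1/d}\alpha)}$. We give a short, self-contained proof. A greedy choice assigns a word to each half-edge of a graph, one formula turns each word into $2d+1$ long boxes, and we cut these into equal pieces. No wiring theorem is needed, and all dimensions are treated at once. The reduction itself is unconditional.

## 1. Introduction

Fix $d\ge3$. Implied constants depend only on $d$. An *$L$-box* (a *canonical box* in [1]) is a closed axis-parallel box in $\mathbb R^d$ with one side of length $L$ and all other sides of length $1$. *Independent Set* asks whether a given family has $K$ pairwise disjoint members.

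A family is *$\alpha$-stabbed* if, for every $r$ and every ball of radius $r$, the members inside the ball with diameter in $[r/2,r)$ can be pierced by $\alpha^d$ points. Its *stabbing number* is the infimum of such $\alpha\ge1$.

### Previous results

Chlebík and Chlebíková [2] represented subdivisions of graphs by 3-dimensional boxes of unrestricted shape. This gives a $2^{\Omega(n)}$ lower bound under ETH. For fat objects, de Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden [3] proved a $2^{\Omega(n^{1-1/d})}$ bound using their Cube Wiring theorem.

Kisfaludi-Bak, Marx and van der Zanden [1] interpolated between these extremes. They gave a $2^{O(n^{1-1/d}\alpha)}$ algorithm for similarly sized objects. Their main result is the matching lower bound.

> **Theorem** ([1, Theorem 2]). There is $\gamma>0$ such that, for all $\alpha\in[1,n^{1/d}]$, Independent Set on canonical boxes of stabbing number $\alpha$ has no $2^{\gamma n^{1-1/d}\alpha}$-time algorithm, unless ETH fails.

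Theirs is the only proof I know. It combines the Cube Wiring theorem with a factorization of permutations to route paths in a blown-up grid, and proves hardness for subgraphs of that grid. It then realizes these subgraphs in $\mathbb R^3$ with parity-fix, bridge, adjustment, elbow, matching and branching gadgets, assembled into modules. Finally it adapts the gadgets to $d>3$.

### What is new

The contribution is a direct proof that needs none of this machinery. Its core is the following statement.

**Theorem 1.** Let $G$ be a graph with $m$ vertices and maximum degree at most $3$, and let $L\ge6$ be an integer. For some
$$p=O\big(1+m^{1/(d-1)}/L\big),$$
the graph obtained by subdividing every edge of $G$ exactly $2p$ times is an intersection graph of $L$-boxes. The boxes can be computed in deterministic polynomial time.

Standard steps turn this into a reduction for every pair $(n,\alpha)$.

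**Theorem 2.** There are constants $\kappa,\alpha_0$ with the following property. Suppose we are given a 3-CNF formula with $\mu$ clauses, and integers $n,\alpha$ with
$$1\le\alpha\le n^{1/d},\qquad n^{1-1/d}\alpha\ge\kappa\mu .$$
Then in time $n^{O(1)}$ we can compute an equivalent instance of Independent Set on exactly $n$ $L$-boxes, with $L=\Theta(\alpha^{d/(d-1)})$ and stabbing number at most $\max(\alpha,\alpha_0)$.

To speak of running times, we must say how $\alpha$ may depend on $n$. Call a real function $\alpha(n)$ *admissible* if $\lfloor\alpha(n)\rfloor$ is computable in time $n^{O(1)}$ and, for all large $n$, we have $1\le\alpha(n)\le n^{1/d}$ and $\alpha(n+1)\le2\alpha(n)$. Examples are all constants $\alpha\ge1$ and all $n^\lambda$ with rational $\lambda\in[0,1/d]$. Computability and the growth condition serve only to select $n$ from $\mu$.

**Corollary 3.** Let $\alpha(n)$ be admissible and let $T$ be nondecreasing. Suppose Independent Set on $n$ congruent canonical boxes of stabbing number at most $\max(\alpha(n),\alpha_0)$ can be solved in time $T(n^{1-1/d}\alpha(n))$. Then 3-SAT with $\mu$ clauses can be solved in time $T(8\kappa\mu)+\mu^{O(1)}$.

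In particular, unless ETH fails, there is $\gamma>0$, independent of the function $\alpha$, such that time $2^{\gamma n^{1-1/d}\alpha(n)}$ is impossible.

This is the theorem of [1], with the same range of $\alpha$ and the same order of $L$. The proof in [1] likewise gives stabbing number $O(\alpha)$, and a constant such as $\alpha_0$ is unavoidable. Indeed, congruent boxes with stabbing number below $2^{1/d}$ contain no induced three-vertex path, so the problem is trivial for them. The separate parameterized results of [1] are not treated here.

**The status of ETH.** Preprints from October 2026 claim to refute ETH; see [4, 5]. If they are correct, every statement ending in "unless ETH fails" holds vacuously. We do not use them. Theorems 1 and 2 and the first part of Corollary 3 keep their content either way.

**Borrowed ideas.** Routing through a freely chosen intermediate address is the idea of Valiant and Brebner [6], used here on a de Bruijn-type shift network. Greedy choice of conflict-free routes is familiar from orthogonal graph drawing [7]. Small offsets that decide which perpendicular boxes touch appear in the parallel matching gadget of [1]. Even subdivisions go back to Poljak [8] and are also used in [1, 2].

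## 2. Words

Write $[r]=\{0,\dots,r-1\}$. For $G$ as in Theorem 1, put
$$k=d-1,\qquad s=\lceil(2m)^{1/k}\rceil,\qquad q=9s .$$
A *word* is a sequence $w=(w_1,\dots,w_{3d-1})$ of letters from $[q]$. Its *windows* are its blocks of $k$ consecutive letters:
$$W_t(w)=(w_{t+1},\dots,w_{t+d-1}),\qquad 0\le t\le 2d .$$
A *half-edge* is a pair $(v,e)$, where $v$ is an end of the edge $e$.

**Lemma 4.** In polynomial time we can assign words to the half-edges so that the words $w,w'$ of any two distinct half-edges satisfy:

- **(a)** $W_t(w)\ne W_t(w')$ for $0<t<2d$.
- **(b)** $W_0(w)=W_0(w')$ exactly when the half-edges have the same vertex, and then $|w_d-w'_d|\le2$.
- **(c)** $W_{2d}(w)=W_{2d}(w')$ exactly when they have the same edge, and then $|w_{2d}-w'_{2d}|\le1$.

*Proof.* Give the vertices distinct addresses in $[s]^k$. Do the same for the edges, of which there are at most $3m/2$. Number the half-edges at each vertex by distinct $\sigma\in\{0,1,2\}$, and the two halves of each edge by distinct $\tau\in\{0,1\}$. A half-edge with vertex address $a$ and edge address $b$ gets the word
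$$a_1,\dots,a_k,\quad 3a_1+\sigma,\quad c_1,\dots,c_k,\quad 3b_k+\tau,\quad b_1,\dots,b_k ,$$
where $c\in[q]^k$ is still to be chosen. Properties (b) and (c) are immediate. Each of the windows
$$W_1=(a_2,\dots,a_k,\,3a_1+\sigma),\qquad W_{2d-1}=(3b_k+\tau,\,b_1,\dots,b_{k-1})$$
lies in $[3s]^k$ and determines the half-edge. So (a) holds for $t=1$ and $t=2d-1$.

Choose $c$ for one half-edge at a time. For $1<t<2d-1$, the window $W_t$ consists of $r\ge1$ letters of $c$, together with $k-r$ letters of $W_1$ or of $W_{2d-1}$. Each value of $r$ occurs for at most two values of $t$.

At most $(3s)^r$ half-edges agree with the current one in those $k-r$ positions. Each of them that already has a word causes a collision in $W_t$ for a fraction $q^{-r}$ of the choices of $c$. The total forbidden fraction is therefore at most
$$2\sum_{r=1}^{k}(3s/q)^r=2\sum_{r=1}^k3^{-r}<1 .$$
So a valid $c$ exists, and we find it by trying all $q^k=O(m)$ candidates. ∎

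## 3. Rods

Fix $M\ge3q$. For a word $w$, set $w_{-1}=w_0=w_{3d}=0$ and define
$$x_i=iM+3w_i+\frac{w_{i-1}}q\qquad(0\le i\le3d).$$
Thus $x_i$ records the letter $w_i$ coarsely and the preceding letter finely. Writing $x_i'$ for the numbers of a second word $w'$, we have
$$iM\le x_i<iM+3q,\qquad\text{and}\qquad w_i<w_i'\ \Longrightarrow\ x_i+2<x_i'. \tag{1}$$

Number the coordinate axes modulo $d$. For $0\le t\le2d$, the *rod* $R_t(w)$ is the box with sides
$$
\begin{array}{ll}
[x_t,\ x_{t+d}] & \text{on axis } t,\\[2pt]
[x_{t+1}-1,\ x_{t+1}] & \text{on axis } t+1,\\[2pt]
[x_i,\ x_i+1] & \text{on axis } i,\quad t+2\le i\le t+d-1 .
\end{array}
$$
Its *start face* and *end face* are its faces at $x_t$ and $x_{t+d}$ on axis $t$. For example, when $d=3$,
$$
\begin{aligned}
R_0&=[x_0,x_3]\times[x_1-1,x_1]\times[x_2,x_2+1],\\
R_1&=[x_3,x_3+1]\times[x_1,x_4]\times[x_2-1,x_2],\\
R_2&=[x_3-1,x_3]\times[x_4,x_4+1]\times[x_2,x_5],
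\end{aligned}
$$
and the pattern repeats with all indices raised by $3$.

**Lemma 5.**

- **(i)** The rods $R_t(w)$ and $R_{t+1}(w)$ meet. Their intersection lies in the end face of the first and in the start face of the second.
- **(ii)** If $R_t(w)$ meets $R_u(w')$ and $t\le u$, then $u\le t+1$ and $W_t(w)=W_t(w')$.

*Proof.* (i) Both rods contain the point with coordinate $x_i$ on axis $i$ for $t+1\le i\le t+d$. On axis $t$ their sides share only $x_{t+d}$, and on axis $t+1$ they share only $x_{t+1}$.

(ii) Suppose $u\ge t+2$, and consider axis $t+1$. There $R_t(w)$ lies below $(t+2)M$. The side of $R_u(w')$ starts at $x_i'$ or $x_i'-1$ for some $i\ge u$ with $i\equiv t+1\pmod d$. Then $i\ge t+1+d$, so the rods are disjoint by (1). Hence $u\in\{t,t+1\}$.

For $u+1\le i\le t+d-1$, the two sides on axis $i$ are intersecting unit intervals that contain $x_i$ and $x'_i$ respectively. So $|x_i-x_i'|\le2$, and (1) gives $w_i=w_i'$. This settles the case $u=t$.

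For $u=t+1$ it remains to show that $w_{t+1}=w'_{t+1}$.

- On axis $t+1$, the side $[x_{t+1}-1,x_{t+1}]$ meets a side that starts at $x'_{t+1}$. So $x'_{t+1}\le x_{t+1}$, and (1) gives $w'_{t+1}\le w_{t+1}$.
- On axis $t+2$, since $d\ge3$, the sides are $[x_{t+2},x_{t+2}+1]$ and $[x'_{t+2}-1,x'_{t+2}]$. So $x_{t+2}\le x'_{t+2}$. We already know that $w_{t+2}=w'_{t+2}$, so the fine terms give $w_{t+1}\le w'_{t+1}$. ∎

## 4. Cutting the rods: proof of Theorem 1

Isolated vertices can be represented by far-away boxes, so assume there are none. Take the words of Lemma 4, and write $R_t(h)$ for the rods of the word of a half-edge $h$. Use
$$M=L\lceil 3q/L\rceil+L,\qquad N=(d+1)M/L .$$

By (1), the length $\ell$ of any rod satisfies $|\ell-dM|<3q\le M-L$. Hence $\delta=(\ell-L)/N$ satisfies
$$\frac L2\le\frac{d-1}{d+1}\,L<\delta<L .$$
Cover the rod by $N+1$ $L$-boxes, its *pieces*, which start at distances $0,\delta,\dots,N\delta$ from its start face. Two pieces of a rod meet exactly when they are consecutive. Only the first piece meets the start face, and only the last meets the end face.

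Our family consists of the following boxes:

- for each half-edge $h$, the set $P_h$ of all pieces of $R_1(h),\dots,R_{2d-1}(h)$, together with the first piece of $R_{2d}(h)$;
- for each vertex $v$, the last piece $B_v$ of the longest rod $R_0(h)$ with $h$ at $v$.

By Lemma 5, each $P_h$ induces a path on
$$p=(2d-1)(N+1)+1=O\big(1+m^{1/(d-1)}/L\big)$$
boxes. By Lemmas 5(ii) and 4(a), rods $R_t(h)$ and $R_u(h')$ with $h\ne h'$ and $t\le u$ can meet only if $t=0$ and $u\le1$, or if $t=u=2d$. By Lemma 4(b) and (c), the half-edges share their vertex in the first case and their edge in the second. So only two kinds of intersection remain to be examined.

*At a vertex $v$.* By Lemma 4(b), the rods $R_0(h)$ with $h$ at $v$ have the same numbers $x_0,\dots,x_{d-1}$, and their values of $x_d$ differ by at most $6\le L$. So $B_v$ contains all their end faces. By Lemma 5(i), it meets the first piece of each such $R_1(h)$. It meets no later piece, because on axis $1$ it ends at $x_1$, where $R_1(h)$ starts.

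*At an edge with halves $h,h'$.* By Lemma 4(c), the first pieces of $R_{2d}(h)$ and $R_{2d}(h')$ are translates of each other, by less than $4$ along their long axis and by less than $1$ along every other axis. So they meet.

Thus an edge $vv'$ with halves $h,h'$ becomes the path that runs from $B_v$ along $P_h$ and back along $P_{h'}$ to $B_{v'}$. This path has $2p$ inner vertices, and there are no other intersections. All coordinates are multiples of $1/(qN)$ and are computable in polynomial time. ∎

## 5. The lower bound

### Proof of Theorem 2

*From the formula to a graph.* We use the textbook reduction. For a variable $z$ with $r\ge1$ occurrences, take a cycle of length $2r+2$, labelled alternately $z$ and $\neg z$. For a clause, take a clique with one vertex per literal. Join each clique vertex to its own cycle vertex carrying the opposite literal.

This graph $G$ has $m\le15\mu$ vertices and maximum degree at most $3$. An independent set contains at most half of each cycle and at most one vertex of each clique. All these bounds can be attained together exactly when the formula is satisfiable.

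*Choosing $L$.* Every $L$-box contains an integer point with some coordinate divisible by $L$. Its diameter is at most $\sqrt d\,L$, so only balls of radius at most $2\sqrt d\,L$ matter for the stabbing number. Such a ball contains $O(L^{d-1})$ of these points. Hence every family of $L$-boxes has stabbing number at most $CL^{1-1/d}$, for an integer constant $C$. Put
$$L=\max\big(6,\ \lfloor(\alpha/C)^{d/(d-1)}\rfloor\big),\qquad\alpha_0=6C .$$
Then $L=\Theta(\alpha^{d/(d-1)})$, and the stabbing number is at most $\max(\alpha,\alpha_0)$.

*Counting boxes.* Apply Theorem 1 to $G$ and $L$. Since $m\le15n^{1-1/d}\alpha/\kappa\le 15n/\kappa$, the number of boxes is
$$m+2p|E(G)|=O\big(m+m^{d/(d-1)}/L\big)=O(n/\kappa).$$
This is at most $n$ if the constant $\kappa$ is large enough. Add isolated $L$-boxes until there are exactly $n$.

*The target.* Replacing an edge $uv$ by a path $u,y,y',v$ raises the independence number by exactly one. Indeed, an old independent set extends by $y$ or $y'$. Conversely, a new one becomes independent in the old graph after deleting at most one vertex: whichever of $y,y'$ it contains, or else $u$. So we raise the target by $p|E(G)|$, and by one for each added box. ∎

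### Proof of Corollary 3

Let $f(n)=n^{1-1/d}\lfloor\alpha(n)\rfloor$. Given a formula with $\mu$ clauses, where $\mu$ is large, find the least $n$ with $f(n)\ge\kappa\mu$. Then $n=O(\mu^{3/2})$, and
$$n^{1-1/d}\alpha(n)\le4(n-1)^{1-1/d}\alpha(n-1)\le8f(n-1)<8\kappa\mu .$$
Apply Theorem 2 with $n$ and $\lfloor\alpha(n)\rfloor$, and run the assumed algorithm. This proves the first claim.

By the sparsification lemma [9], ETH implies that, for some $\beta>0$, 3-SAT with $\mu$ clauses has no $O(2^{\beta\mu})$-time algorithm. Take $\gamma=\beta/(8\kappa)$. ∎

**Remark.** The Satisfiability Hypothesis of Stearns and Hunt (see [4, 5]) says that CNF-SAT on inputs of bit length $\ell$ has no $O(2^{\ell^{1-\varepsilon}})$-time algorithm for any $\varepsilon\in(0,1)$. Such an input converts to a 3-CNF formula with $O(\ell)$ clauses. So under this hypothesis, Corollary 3 excludes time $2^{(n^{1-1/d}\alpha(n))^{1-\varepsilon}}$ for every $\varepsilon\in(0,1)$.

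## Appendix: the matching algorithm

The upper bound [1, Theorem 1] is not needed above, but it also has a short proof. We count independent sets through clique partitions, as in [1, 3]. Shrinking the bounding cube replaces their balanced separator.

**Proposition 6.** Fix $d\ge2$ and $\rho\in(0,1/2]$. Consider an $\alpha$-stabbed family of $n$ objects in $\mathbb R^d$ with diameters in $[\rho,1/2]$. Given its intersection graph and a point of each object, we can find a maximum independent set in time $2^{O(n^{1-1/d}\alpha)}$. Constants here may also depend on $\rho$.

*Proof.* Assign each object to the half-open unit grid cell that contains its point. The cells of intersecting objects differ by at most one in each coordinate. So each connected component lies in a cube with $n$ cells per side, and deleting the objects of a layer of cells separates its two sides.

The objects of one cell can be partitioned into $O(\alpha^d)$ cliques. To see this, split them into $O(1)$ groups so that in each group, for some $r$, the diameters lie in $[r/2,3r/4)$ and the points are within $r/4$ of each other. Each group lies in a ball of radius $r$, so $\alpha^d$ points pierce it.

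Now consider a subproblem in a cube with $b$ cells per side. In each direction, number the layers $1,\dots,b$. More than $b/3$ of them have index in $[b/3,\,2b/3+1]$; choose the one among these with the fewest objects. Let $S$ be the set of objects in the $d$ chosen layers. List the independent sets $I\subseteq S$ by backtracking. For each $I$, delete $S$ and the neighbours of $I$, and recursively solve the $2^d$ remaining parts. Each part lies in a cube of side $\lfloor2b/3\rfloor$. Return the best union.

We have $|S|=O(n/b)$, and $S$ splits into $z=O(b^{d-1}\alpha^d)$ cliques $C_j$. The binary logarithm of the number of sets $I$ is at most $\sum_j\log_2(1+|C_j|)$. This sum is at most $|S|$. By concavity it is also
$$O\Big(\sum_j|C_j|^{1/3}\Big)=O\big(z^{2/3}|S|^{1/3}\big).$$

Put $g=n^{1/d}/\alpha$ and $Q=n^{1-1/d}\alpha=n/g=g^{d-1}\alpha^d$. For $b\ge g$, the first bound is $O(Qg/b)$. For $b\le g$, the second is $O(Q(b/g)^{1/3})$. Since $b$ decreases geometrically, these bounds sum to $O(Q)$ over the $O(\log n)$ levels of recursion. The running time is $n^{O(1)}2^{O(Q)}=2^{O(Q)}$. ∎
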